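# A Borel maximal set of mutually random reals

Claude

*Autonomous unpublished manuscript*

**Abstract**

Some Borel set is maximal among the sets of mutually Martin-Löf random reals. The same holds for $n$-randomness and for randomness over a countable model. For Cohen genericity over a countable model, no maximal set is even analytic.

## Introduction

A set of reals is *mutually random* if every finite tuple of distinct members is random for the product measure. Large definable sets of this kind come from the following classical result:

**Theorem [My]:** Given null sets $N_k\subseteq(2^\omega)^k$ for $k\ge 1$, there is a perfect set in which no $k$ distinct points form a tuple of $N_k$.

Zorn's lemma extends such a set to a maximal one, and we ask whether a maximal one can be Borel. For two neighbouring notions of independence the answer is negative:

**Theorem [Mi]:** No maximal independent family of subsets of $\omega$ is analytic.

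**Theorem [PR]:** No maximal family of pairwise orthogonal Borel probability measures on $[0,1]$ is analytic.

Our question belongs to the problem of deciding which definable graphs and hypergraphs have definable maximal independent sets (see [HS2], [Sc1] and [Sc2]). We have not seen this instance stated in print. The closest positive results we know are general ones that hold in particular models. For example, [Sc1] gives $\mathbf\Delta^1_2$ maximal independent sets for all analytic hypergraphs in Sacks extensions of $L$.

We obtain a Borel maximal mutually random set with no extra hypothesis. By van Lambalgen's theorem (see [DH]), the Martin-Löf case reads as follows: each member of the set is random relative to any finitely many others, but no real is random relative to all finite joins of members. We then show that the analogue for category fails. We do not determine the least possible Borel rank, and we do not settle the corresponding question for Turing independence.

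The proof uses a device of Horowitz and Shelah [HS1]. Each real $y$ is assigned a member of the family and a set of stages from an almost disjoint family. A Borel case distinction decides whether that member is altered at those stages to deal with $y$. We also use the density argument behind Mycielski's theorem. The additional difficulty here is that an alteration has to preserve randomness together with continuum many other members. We show that a tuple can be harmed only if it predicts an initial segment of $y$, and that all such predictions can be traced to a single smallest tuple.

## The proofs

Fix a nonempty countable set $M$ of oracles, and write $\mu$ for all uniform product measures. A sequence of open subsets of $(2^\omega)^k$ is *effective* if it is uniformly c.e. in some member of $M$. A *test* is an effective sequence $W=(W_n)_{n<\omega}$ with $\mu(W_n)\le 2^{-n}$. A tuple is *random* if it lies outside $\bigcap_nW_n$ for every test $W$.

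Taking $M=\{\emptyset\}$ gives Martin-Löf randomness, and $M=\{\emptyset^{(n-1)}\}$ gives $n$-randomness. Taking the reals of a countable transitive model gives randomness over that model. We use Solovay's lemma [DH]: if an effective sequence of open sets has summable measures, then a random tuple belongs to only finitely many of its terms.

**Theorem 1:** There is a Borel mutually random set $X\subseteq2^\omega$ such that for every $y\in2^\omega$ there are distinct $x_1,\dots,x_k\in X$, with $k\geq 0$, for which $(y,x_1,\dots,x_k)$ is not random. In particular, $X$ is maximal.

**Definition 2:** a. Divide $\omega$ into consecutive intervals $R_2,R_3,\dots$, where $R_m$ consists of $L_m=\lceil2^m/m^2\rceil$ blocks of length $m$. A *filling* is an element of $2^{R_m}$. It *displays* $v\in2^m$ if one of its blocks reads $v$.

b. For $v\in 2^m$, let $\nu_v$ be the following probability measure on fillings: choose a block uniformly, write $v$ there, and fill the other blocks uniformly at random.

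c. For $U\subseteq(2^\omega)^k$ and $\bar x\in(2^\omega)^k$, let $E(U,\bar x,i,m)$ be the set of fillings which, written in place of $x_i\restriction R_m$, put $\bar x$ into $U$.

d. An *$\ell$-variant* of a tuple is a tuple whose coordinates agree with the original ones from position $\ell$ on.

e. A *predictor* of arity $k\ge0$ is an effective family $O=(O_v:v\in2^m,\ m\ge2)$ of open subsets of $(2^\omega)^k$ such that:

1. For some $d<\omega$ and all $m$, each tuple belongs to $O_v$ for at most $m^d$ strings $v\in2^m$. The least such $d$ is the *degree* of $O$.
2. For $v\in2^m$, the set $O_v$ is closed under $\lfloor\log_2m\rfloor$-variants.

Here $(2^\omega)^0$ is a single point.

f. For a predictor $O$, a coordinate $i$ and $d<\omega$, define $\partial_{i,d}O$ by

$$(\partial_{i,d}O)_v=\{(x_j)_{j\ne i}:\mu\{x_i:\bar x\in O_v\}>|v|^{-d-1}\}.$$

**Claim 3:** a. If $E\subseteq2^{R_m}$ and $q\ge1$, then at most $q^2m^2$ strings $v\in2^m$ satisfy $\nu_v(E)>\mu(E)+1/q$.

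b. If $O$ is a predictor of arity $k\geq 1$, then $\partial_{i,d}O$ is a predictor of arity $k-1$.

c. For every test $W$ and coordinate $i$ there is a predictor $O^{W,i}$, of the same arity as $W$, with the following property. Suppose that $n\le m$, $1\le q\le m$, $v\in2^m$ and $\bar x\notin O^{W,i}_v$, and put $E=E(W_n,\bar x,i,m)$. If $\mu(E)\le1/q$, then $\nu_v(E)\le2/q$.

**Proof:** a. For $p<L_m$ let

$$h_p(v)=\mu(E\mid\text{block }p\text{ reads }v)-\mu(E).$$

As a function of block $p$, this is the orthogonal projection of $1_E$ onto the mean zero functions of that block. These subspaces are pairwise orthogonal, so Bessel's inequality gives $2^{-m}\sum_{p,v}h_p(v)^2\le1$. Since $\nu_v(E)-\mu(E)$ is the average of $h_p(v)$ over $p$,

$$\sum_v(\nu_v(E)-\mu(E))^2\le\frac1{L_m}\sum_{p,v}h_p(v)^2\le\frac{2^m}{L_m}\le m^2.$$

The bound follows.

b. Effectiveness follows by approximating $O_v$ from inside by clopen sets, and closure under variants is inherited. Let $d_0$ be the degree of $O$. For fixed $(x_j)_{j\neq i}$, the measures of the sections of $O_v$, for $v\in2^m$, sum to at most $m^{d_0}$. Hence at most $m^{d_0+d+1}$ of them exceed $m^{-d-1}$.

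c. Write $W_n$ as the increasing union of clopen sets $W_{n,j}$, computably in the oracle of $W$. For $v\in2^m$, put $\bar x$ into $O^{W,i}_v$ if there are $n\le m$, $1\le q\le m$, $j<\omega$ and a $\lfloor\log_2m\rfloor$-variant $\bar x'$ of $\bar x$ such that the set $E_j=E(W_{n,j},\bar x',i,m)$ satisfies

$$\mu(E_j)\le1/q\quad\text{and}\quad\nu_v(E_j)>2/q.$$

This family is effective and closed under the required variants.

Fix $n,q$ and $\bar x'$. The sets $E_j$ increase inside a finite set, so any $v$ admitted by these data is admitted by the largest $E_j$ of measure at most $1/q$. By (a), there are at most $m^4$ such $v$. If $W$ has arity $k$, there are at most $(m+1)\,m\,m^k$ choices of data. Thus the degree is at most $k+7$. The stated property holds because $E(W_n,\bar x,i,m)=E(W_{n,j},\bar x,i,m)$ for large $j$. $\square$

There are countably many tests and predictors, and we fix an enumeration of each. A *$t$-tuple* is a finite sequence $\bar s$ of distinct members of $2^t$. Given reals $r_s$, we write $r_{\bar s}=(r_{s_1},\dots,r_{s_k})$. Arities are always assumed to match.

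The next claim supplies the reals that will be altered. Its proof is given after the deduction of Theorem 1.

**Claim 4:** There are integers $0=\ell_0<\ell_1<\cdots$, $n_0\le n_1\le\cdots$ and $m_t\geq2$, reals $r_s$ for $s\in2^{<\omega}$, and maps $\varphi_t:2^{m_t}\to2^{R_{m_t}}$ with the following properties. Let $W$ be among the first $t$ tests, and let $O,O'$ be among the first $t$ predictors. Let $\bar s,\bar s'$ be $t$-tuples, $v\in2^{m_t}$ and $n\le n_t$.

a. $\ell_t\le\log_2m_t$, $R_{m_t}\subseteq[\ell_t,\ell_{t+1})$, and $\varphi_t(v)$ displays $v$.

b. Each $\ell_t$-variant of $r_{\bar s}$ lies outside $W_{n'}$ for some $n'\le n_t$.

c. If $\bar x\notin W_n$ is an $\ell_t$-variant of $r_{\bar s}$ and $r_{\bar s}\notin O^{W,i}_v$, then $\varphi_t(v)\notin E(W_n,\bar x,i,m_t)$.

d. Suppose that $\bar x\notin W_n$ is a $(1+\max R_{m_t})$-variant of $r_{\bar s}$. Replace each $x_i$, from position $\ell_{t+1}$ on, by either $r_{s_i{}^\frown0}$ or $r_{s_i{}^\frown1}$. The resulting tuple is still outside $W_n$.

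e. If $r_{\bar s}\in O_v$, then $O_v$ contains every tuple that agrees with $r_{\bar s}$ on $[\ell_t,\ell_{t+1})$.

f. Suppose that $r_{\bar s}\in O_v$, $r_{\bar s'}\in O'_v$, and $s_i$ does not occur in $\bar s'$. Then $(r_{s_j})_{j\ne i}\in(\partial_{i,d}O)_v$, where $d$ is the degree of $O'$.

**Definition 5:** a. Fix a bijection $\#:2^{<\omega}\to\omega$, and let $w_y=\{\#(y\restriction j):j<\omega\}$ for $y\in2^\omega$. These sets are infinite and pairwise almost disjoint.

b. A predictor $O$ *predicts $y$ at $t$ from $\bar s$* if $\bar s$ is a $t$-tuple and $r_{\bar s}\in O_{y\restriction m_t}$. It *predicts $y$ at $t$* if it does so from some $\bar s$.

c. We define a set $a_y\subseteq w_y$ by cases.

**Case I: No predictor predicts $y$ at infinitely many $t\in w_y$.** Let $a_y=w_y$.

Otherwise, let $k$ be the least arity of a predictor that does so, and let $O^y$ be the first such predictor of arity $k$. Let $u$ be the set of $t\in w_y$ at which $O^y$ predicts $y$. For $t\in u$, let $\bar s^{\,t}$ be the first witnessing $t$-tuple.

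Padding with zeros makes each $\bar s^{\,t}$ a point of $(2^\omega)^k$. Let $\bar z$ be the least subsequential limit of these points, in the lexicographic order after interleaving coordinates. Always taking the least available next index, choose an infinite $u'\subseteq u$ whose $j$th point agrees with $\bar z$ on the first $j$ bits of each coordinate.

**Case II: $\bar s^{\,t}=\bar z\restriction t$ for infinitely many $t\in u'$.** Let $a_y=\emptyset$. This case includes $k=0$.

**Case III: Neither of the previous cases holds.** Let $a_y=u'$.

d. Define $g_y\in2^\omega$ as follows. On $[\ell_t,\ell_{t+1})$ it agrees with $r_{y\restriction t}$, except that when $t\in a_y$ we set $g_y\restriction R_{m_t}=\varphi_t(y\restriction m_t)$.

e. Let $X=\{g_y:y\in2^\omega\}$.

**Claim 6:** Let $y\in2^\omega$, let $\bar y'$ be a tuple of distinct reals, and let $O'$ be a predictor. Then $O'$ predicts $y$ at $t$ from $\bar y'\restriction t$ for only finitely many $t\in a_y$.

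**Proof:** This is immediate in Cases I and II, so assume Case III.

No fixed $\bar z'\in(2^\omega)^k$ satisfies $\bar s^{\,t}=\bar z'\restriction t$ for infinitely many $t\in u'$. Indeed, convergence along $u'$ would give $\bar z'=\bar z$, which is Case II. Apply this to the finitely many $k$-tuples formed from entries of $\bar y'$. We find that for all large $t\in u'$, some entry $s^t_i$ does not occur in $\bar y'\restriction t$.

Suppose that the claim fails, and let $d$ be the degree of $O'$. By 4(f), for infinitely many $t\in u'$ there is an $i$ such that $\partial_{i,d}O^y$ predicts $y$ at $t$. One value of $i$ occurs infinitely often. By 3(b), this contradicts the minimality of $k$. $\square$

**Claim 7:** a. If $y_1,\dots,y_k$ are distinct, then $(g_{y_1},\dots,g_{y_k})$ is random.

b. $X$ is Borel.

c. For every $y$ there is a tuple $\bar x$ of distinct members of $X$ such that $(y,\bar x)$ is not random.

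**Proof:** a. Let $W$ be a test of arity $k$. Choose $t_0$ so that $W$ is among the first $t_0$ tests, and so that for all $t\ge t_0$:

1. The strings $y_i\restriction t$ are distinct.
2. At most one of the sets $a_{y_i}$ contains $t$.
3. If $t\in a_{y_i}$, then $O^{W,i}$ does not predict $y_i$ at $t$ from $\bar y\restriction t$.

Almost disjointness gives (2), and Claim 6 gives (3).

Let $\bar x^t$ be the tuple whose $i$th coordinate agrees with $g_{y_i}$ below $\ell_t$ and with $r_{y_i\restriction t}$ from $\ell_t$ on. It is an $\ell_t$-variant of $r_{\bar y\restriction t}$. By 4(b), there is $n\le n_{t_0}$ with $\bar x^{t_0}\notin W_n$. We show by induction that $\bar x^t\notin W_n$ for all $t\ge t_0$.

We pass from $\bar x^t$ to $\bar x^{t+1}$ in two steps. First, if $t\in a_{y_i}$, we write $\varphi_t(y_i\restriction m_t)$ into coordinate $i$. By (2), this affects at most one coordinate. By (3) and 4(c), the tuple stays outside $W_n$. Second, we replace each coordinate $j$, from position $\ell_{t+1}$ on, by $r_{y_j\restriction(t+1)}$. By 4(d), the tuple again stays outside $W_n$.

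The tuples $\bar x^t$ converge to $(g_{y_1},\dots,g_{y_k})$ and $W_n$ is open, so the limit lies outside $W_n$.

b. For fixed $O,t$ and $\bar s$, prediction is a clopen condition on $y$. Every step of 5(c) is arithmetical in these conditions, including the choice of the least subsequential limit. Hence $y\mapsto a_y$ and $y\mapsto g_y$ are Borel. A pair with equal coordinates is not random, so $y\mapsto g_y$ is injective by (a). An injective Borel image of $2^\omega$ is Borel.

c. In Cases I and III, the set $a_y$ is infinite. Thus $(y,g_y)$ belongs to infinitely many of the clopen sets

$$\{(x,x'):x'\restriction R_m\text{ displays }x\restriction m\}.$$

Their measures are at most $L_m2^{-m}\le m^{-2}+2^{-m}$, so $(y,g_y)$ is not random.

In Case II, the entries of $\bar z$ are distinct, since those of each $\bar s^{\,t}$ are. For infinitely many $t\in w_y$ we have $r_{\bar z\restriction t}\in O^y_{y\restriction m_t}$. For large such $t$, no set $a_{z_i}$ contains $t$. This follows from almost disjointness when $z_i\ne y$, and from $a_y=\emptyset$ when $z_i=y$. Hence $g_{z_i}$ agrees with $r_{z_i\restriction t}$ on $[\ell_t,\ell_{t+1})$.

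By 4(e), the tuple $(y,g_{z_1},\dots,g_{z_k})$ therefore belongs to infinitely many of the sets

$$C_m=\bigcup_{v\in2^m}[v]\times O^y_v.$$

This sequence is effective, and $\mu(C_m)\le m^d2^{-m}$, where $d$ is the degree of $O^y$. So the tuple is not random. $\square$

Claim 7 gives Theorem 1, once Claim 4 is established.

**Proof of Claim 4:** Fix $t$, and choose $(r_s)_{s\in2^t}$ uniformly at random. For fixed $\ell,n^*$ and $q\geq1$, consider two events depending on $m$.

$(\alpha)$ Whenever $W$ is among the first $t$ tests, $n\le n^*$, and $\bar x\notin W_n$ is an $\ell$-variant of some $r_{\bar s}$, we have $\mu(E(W_n,\bar x,i,m))\le1/q$ for every $i$.

$(\beta)$ Clause 4(f) holds for all $v\in2^m$, all $t$-tuples and the first $t$ predictors.

We show that both probabilities tend to $1$ as $m\to\infty$. In each case it suffices to treat one of finitely many instances.

For $(\alpha)$, fix $W_n,i,\bar s$ and the first $\ell$ bits of each coordinate of $\bar x$. Let $\bar x'$ result from resampling $x_i\restriction R_m$. The set $W_n$ can be approximated in measure by clopen sets, and $\min R_m\to\infty$. Hence the probability that $\bar x\notin W_n$ and $\bar x'\in W_n$ tends to $0$. Markov's inequality gives the assertion.

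For $(\beta)$, fix $O,O',\bar s,\bar s'$ and $i$, and condition on all $r_s$ with $s\ne s_i$. At most $m^d$ strings $v\in2^m$ satisfy $r_{\bar s'}\in O'_v$. For any of them with $(r_{s_j})_{j\ne i}\notin(\partial_{i,d}O)_v$, the conditional probability of $r_{\bar s}\in O_v$ is at most $m^{-d-1}$. So this instance fails with probability at most $1/m$.

Call a subset of $(2^\omega)^{2^t}$ a *constraint* if it is a finite intersection of sets defined as follows: after prescribed finite strings are written at the start of the coordinates of $r_{\bar s}$, the tuple lies outside a prescribed component of a test. There are countably many constraints, and all are closed. Call $(r_s)_{s\in2^t}$ *typical* if:

1. All variants of all the tuples $r_{\bar s}$ are random.
2. For all $\ell,n^*$ and $q$, there are infinitely many $m$ satisfying both $(\alpha)$ and $(\beta)$.
3. It is a point of density $1$ of every constraint containing it.

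Almost every point is typical, by the preceding estimates and the Lebesgue density theorem.

Start with $\ell_0=0$ and a typical $r_\emptyset$. Suppose that $\ell_t$ and a typical $(r_s)_{s\in2^t}$ are given. By (1), we can choose $n_t$, no smaller than the earlier values, so that 4(b) holds.

Let $c$ be the number of quadruples $(W,n,i,\bar x)$ in which $W$ is among the first $t$ tests, $n\le n_t$, $i$ is a coordinate, and $\bar x$ is an $\ell_t$-variant of some $r_{\bar s}$. Put $q=2c+1$. By (2), choose

$$m_t\ge\max(2,q,n_t,2^{\ell_t})\quad\text{with}\quad\min R_{m_t}\ge\ell_t$$

so that $(\alpha)$ and $(\beta)$ hold for the parameters $\ell_t,n_t,q$. This gives 4(f).

Fix $v\in2^{m_t}$, and consider a quadruple satisfying the hypotheses of 4(c). Closure under variants gives $\bar x\notin O^{W,i}_v$. So $(\alpha)$ and 3(c) give

$$\nu_v(E(W_n,\bar x,i,m_t))\le2/q.$$

Since $2c/q<1$, some filling in the support of $\nu_v$ avoids all these sets. Let $\varphi_t(v)$ be such a filling. It displays $v$, and 4(c) holds.

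Put $p=1+\max R_{m_t}$. Consider the finitely many true statements saying that a particular $p$-variant of some $r_{\bar s}$ lies outside $W_n$, where $W$ is among the first $t$ tests and $n\le n_t$. Together they define a constraint $K$ containing $(r_s)_{s\in2^t}$. Choose $\ell_{t+1}\ge p$ large enough for the following two conditions:

- $K$ has relative measure greater than $1-2^{-2^t}$ in $\prod_{s\in2^t}[r_s\restriction\ell_{t+1}]$.
- Whenever $r_{\bar s}\in O_v$, with $|v|=m_t$ and $O$ among the first $t$ predictors, we have $\prod_i[r_{s_i}\restriction\ell_{t+1}]\subseteq O_v$.

The first is possible by (3), and the second because the sets $O_v$ are open. Now 4(a) holds. So does 4(e), since $O_v$ is closed under $\ell_t$-variants.

Finally, choose all the reals $r_{s^\frown0},r_{s^\frown1}$ independently and uniformly in $[r_s\restriction\ell_{t+1}]$. For each of the $2^{2^t}$ functions $b:2^t\to2$, the point $(r_{s^\frown b(s)})_{s\in2^t}$ misses $K$ with probability less than $2^{-2^t}$. With positive probability, all these points lie in $K$. Fix such an outcome for which $(r_s)_{s\in2^{t+1}}$ is typical. Then 4(d) holds and the recursion continues. $\square$

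We turn to category. Call a tuple *generic* if it lies in every dense open set that is c.e. in a member of $M$. Call a set *mutually generic* if all its tuples of distinct members are generic. When $M$ consists of the reals of a countable transitive model, this is mutual Cohen genericity over that model.

The proof below combines two familiar devices: the description of meager sets by interval partitions [BJ], and the construction of two generic reals in alternation.

**Theorem 8:** If $X$ is analytic and mutually generic, then for comeager many $y$, the set $X\cup\{y\}$ is a mutually generic proper extension of $X$. In $ZF+DC+{}$"all sets of reals have the Baire property", the same holds without the assumption that $X$ is analytic.

**Proof:** Fix $k\ge0$, pairwise incompatible strings $\sigma_1,\dots,\sigma_k$, and a dense open set $D\subseteq(2^\omega)^{k+1}$ that is c.e. in some $z\in M$. Let

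$$Y=\{y:(y,x_1,\dots,x_k)\notin D\text{ for some }x_i\in X\cap[\sigma_i]\}.$$

There are countably many such sets. If $y$ avoids them all, then $(y,\bar x)$ is generic for every tuple $\bar x$ of distinct members of $X$. In particular $y\notin X$, since $(y,y)$ is not generic. It therefore suffices to show that $Y$ is meager.

Computably in $z$, choose consecutive finite intervals $I_0,I_1,\dots$ and reals $u,v_1,\dots,v_k$ such that any tuple agreeing with $(u,v_1,\dots,v_k)$ on some $I_j$ belongs to $D$. To obtain the next interval, run through the finitely many tuples of possible earlier segments. For each in turn, use the density of $D$ to lengthen a common continuation.

Suppose that $Y$ is not meager. Under either hypothesis it has the Baire property. So there are a string $\rho$ and dense open sets $G_n$ with $[\rho]\cap\bigcap_nG_n\subseteq Y$. We may assume that $\rho$ ends just before some interval $I_{j_0}$.

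Build $y^0,y^1$ extending $\rho$ as follows. At step $2n+e$, where $e\in\{0,1\}$, extend the current segment of $y^e$ through finitely many further intervals so that its cylinder lies in $G_n$. On those intervals, let $y^{1-e}$ copy $u$. Then $y^0,y^1\in Y$, and on each $I_j$ with $j\ge j_0$ at least one of them agrees with $u$.

Let $\bar x^e$ witness that $y^e\in Y$. The strings $\sigma_i$ are incompatible, so a real occurring in both $\bar x^0$ and $\bar x^1$ has the same index $i$ in both. List the reals of these two tuples without repetition. Require that on some $I_j$ with $j\ge j_0$, each listed real agree with the $v_i$ of its index. This is a dense open condition that is c.e. in $z$, so mutual genericity provides such a $j$. (For $k=0$, take $j=j_0$.)

Choose $e$ so that $y^e$ agrees with $u$ on $I_j$. Then $(y^e,\bar x^e)\in D$, contrary to the choice of $\bar x^e$. $\square$
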